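\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\DKY}{D_{\mathrm{KY}}}
\newcommand{\sn}{\mathsf{n}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Synchronization, chaos and the Kaplan--Yorke formula\\ for stochastic differential delay equations}
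\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We describe the random attractor of a differential delay equation with bounded feedback and additive fractional noise of any Hurst index, without smallness conditions. If the top Lyapunov exponent is negative, the attractor is a single point. If it is positive, the sample measures are exact dimensional and their dimension is given by the Kaplan--Yorke formula. The second statement holds at every positive noise level, under a nondegeneracy condition satisfied by the Mackey--Glass and Ikeda equations. For the noisy Ikeda equation in a regime of large gain we find the asymptotics of every Lyapunov exponent, and deduce that the dimension tends to infinity.
\end{abstract}

\section{Introduction}

This paper is about the long time behavior of the delay equation
\begin{equation}\label{SDDE}
dy(t)=[Ay(t)+f(y(t-r))]\,dt+\sigma\,dZ(t)
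\end{equation}
in the phase space $\cC([-r,0],\R^d)$. Here $r>0$, $A,\sigma\in\R^{d\times d}$, $\sigma$ is invertible, and $Z$ is a $d$-dimensional fractional Brownian motion with Hurst index $H\in(0,1)$. We write $s_{\min}$ for the least singular value of a matrix and use the following hypotheses.
\begin{itemize}
\item $\mathbf H_1$: the spectrum of $A$ lies in the open left half-plane;
\item $\mathbf H_2$: $f:\R^d\to\R^d$ is $C^3$, and is bounded together with its first three derivatives;
\item $\mathbf H_3$: there are $q\ge1$, $u_*>0$ such that for $0<|u|\le u_*$, $R\ge1$ and $0<\eps<1$,
\[
\Leb\big\{|x|\le R:\ |f(x+u)-f(x)|\wedge s_{\min}\big(Df(x+u)-Df(x)\big)\le\eps|u|\big\}\le e^{qR}\eps^{1/q}.
\]
\end{itemize}
For $d=1$, $\mathbf H_2$ and $\mathbf H_3$ hold for every nonconstant $f$ which is periodic and analytic, or bounded and rational (Lemma~\ref{lem.H3}). This covers the Mackey--Glass feedback $\beta x/(1+x^{10})$ \cite{MG} and the Ikeda feedback $\beta\sin x$ \cite{IM}.

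Cong, Duc and Hong \cite{CDH} proved that Young delay equations, which include \eqref{SDDE} for $H>\frac12$, have a random pullback attractor if the Lipschitz constants of the nonlinear terms are small, and that it is a singleton if the noise coefficient is also linear. See \cite{GVR} for further stability results. For equations without delay and with large fractional noise, weak synchronization is proved in \cite{BGV}, where the case of a positive exponent is left open. Delayed feedback models are, however, mostly studied because their attractors appear to be large. One would like to know when the attractor is a point, and how large it is otherwise.

The expected answer involves the Lyapunov exponents $\lambda_1\ge\lambda_2\ge\cdots$. Put
\begin{equation}\label{KY}
\Lambda(s):=\lambda_1+\dots+\lambda_{\lfloor s\rfloor}+(s-\lfloor s\rfloor)\lambda_{\lfloor s\rfloor+1},\qquad \DKY:=\sup\{s\ge0:\Lambda(s)\ge0\}.
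\end{equation}
The Kaplan--Yorke conjecture \cite{FKYY} says that the natural measure on a typical attractor has dimension $\DKY$. Farmer \cite{Farmer} tested it numerically on the Mackey--Glass equation, and it has since been the usual way to compute dimensions for delay equations. That $\DKY$ is an upper bound is classical \cite{DO,Led}. Ledrappier and Young \cite{LY} proved equality for independent random diffeomorphisms of a compact manifold whose derivatives, or two-point motions, are sufficiently random. The flow of \eqref{SDDE} is infinite-dimensional and not invertible, its increments are dependent for $H\ne\frac12$, and the noise cancels from the equation for the difference of two solutions. The formula is expected for random delay equations (see \cite{HCD}), but we know of no proof. Nor do we know of a proof that $\lambda_1>0$ for a natural measure of the Ikeda or Mackey--Glass equation; see \cite{BGL,Walther} for what is known about such models.

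We show that \eqref{SDDE} has a unique adapted stationary solution. Its conditional laws $\mu_\omega$ given the noise, called sample measures, are carried by the pullback attractor $\cA(\omega)$. Our main result, Theorem~\ref{thm.main}, states that:
\begin{itemize}
\item if $\lambda_1<0$, then $\cA(\omega)$ is a singleton, which also attracts forward in time;
\item if $\lambda_1>0$, then $\mu_\omega$ is exact dimensional, of dimension $\DKY$.
\end{itemize}
There is no genericity assumption beyond $\mathbf H_3$, and $\sigma$ may be arbitrarily small. Theorem~\ref{thm.ikeda} shows that the second case occurs, with arbitrarily large dimension. For instance, if $H>\frac12$, $d=1$ and $f(x)=\sin Kx$, then for every $k$
\[
\lambda_k\sim\frac1r\Big(1-\frac1{2H}\Big)\log K\qquad(K\to\infty),
\]
and there is a similar statement for every $H$. We do not treat multiplicative noise or $\sigma=0$, and for $\lambda_1=0$ we obtain only the upper bound on the dimension.

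The main step is to bound the probability that two solutions with the same noise are very close. We go back to the last time at which they were apart. There we perturb the noise so that the first solution changes on one delay interval only. All later Oseledets data of that solution can still be used, while the second solution sweeps out a disc transversal to the slow directions. The use of the two-point motion near the diagonal goes back to \cite{BS}, and the volume count on the disc is in the spirit of \cite{Fal}. The same perturbations show that volume growth is almost additive in time, which reduces lower bounds for the exponents to a finite time computation. For random perturbations of finite-dimensional maps with a large parameter, positive exponents were obtained by another method in \cite{BXY}.

Section~\ref{sec.rec} contains pathwise estimates, and Section~\ref{sec.rds} constructs the attractor and the sample measures. Section~\ref{sec.ball} develops the perturbation argument. The two theorems are proved in Sections~\ref{sec.main} and~\ref{sec.ikeda}. The Appendix recalls facts on fractional noise and Lyapunov norms, and verifies $\mathbf H_3$.

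\section{A recurrence formula for differences of solutions}\label{sec.rec}

We assume $\mathbf H_1,\mathbf H_2$ throughout. By rescaling time we take $r=1$; this multiplies the Lyapunov exponents by $r$. When $\mathbf H_3$ is used we also rescale space so that $u_*=1$. Fix $\nu$ with $\max(0,H-\frac12)<\nu<H$.

Put $\Delta_j:=[j-1,j]$. The segment of a path $y$ on $\Delta_j$ is written $y_j(t):=y(j-1+t)$, so that the phase space becomes $\cC:=\cC([0,1],\R^d)$. The supremum, $\nu$-H\"older, Lipschitz and $W^{1,2}$ norms on $[0,1]$ are $\|\cdot\|_\infty$, $\|\cdot\|_\nu$, $\|\cdot\|_{\Lip}$ and $\|\cdot\|_{1,2}$. We embed $\cC$ by $\xi\mapsto(\xi(1),\xi)$ in the Hilbert space
\[
X:=\R^d\times L^2([0,1],\R^d),
\]
whose norm is $\|\cdot\|$. The first component of any $\xi\in X$ is denoted by $\xi(1)$.

If $y$ and $y+u$ solve \eqref{SDDE} with the same noise, then $u_{j+1}=\Psi_j(u_j)$, where
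\begin{equation}\label{rec}
\Psi_j(\xi)(t):=e^{At}\xi(1)+\int_0^te^{A(t-s)}\Phi(y_j(s),\xi(s))\,ds,\qquad \Phi(x,u):=f(x+u)-f(x).
\end{equation}
The linearization $L_j$ is given by the same formula with $\Phi(x,u)=Df(x)u$. Both maps act on $X$ and depend on $y$ only through $y_j$. Put $L_{i,j}:=L_{j-1}\cdots L_i$. By $\mathbf H_2$, Taylor's formula and the Cauchy--Schwarz inequality, there is $C$ independent of $y$ with
\begin{align}
\|\Psi_j(\xi)-\Psi_j(\xi')\|_{1,2}+\|L_j(\xi-\xi')\|_{1,2}&\le C\|\xi-\xi'\|,\label{smooth}\\
\|\Psi_j(\xi)-\Psi_j(\xi')-L_j(\xi-\xi')\|&\le C(\|\xi\|+\|\xi'\|)\|\xi-\xi'\|.\label{quad}
\end{align}

The next lemma says that a fast and wide oscillation of $y$ switches off the feedback.

\begin{lemma}\label{lem.steer}
Given $C_0,\eps>0$ there is $T\in\N$, and for each $R>0$ there is $\phi\in C_c^\infty((0,T),\R^d)$, with the following property. If $\|y_j-\phi_j\|_\nu\le R$ and $u_{j+1}=\Psi_j(u_j)$ for $1\le j\le T$, and $\|u_1\|_{\Lip}\le C_0$, then $\|u_{T+1}\|\le\eps$.
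\end{lemma}
\begin{proof}
Since $\Phi$ is bounded, $\mathbf H_1$ gives $\|u_j\|_{\Lip}\le C_1$, with $C_1$ independent of $j$ and $y$. Let $\eps'>0$. For $|u|\le C_1$, the mean of $\Phi(\cdot,u)$ over any cube of side $\ell$ is $O(1/\ell)$. Let $g$ be a smooth $1$-periodic curve which rests for equal times at the points of a fine grid in a large cube, and moves quickly between them. Then $|\int_0^1\Phi(x+g(\tau),u)d\tau|\le\eps'$ for all $x$ and $|u|\le C_1$.

Take $\phi_j(t)=\zeta(t)g(Nt)$ for $1\le j\le T$, where $\zeta\in C_c^\infty((0,1))$ equals $1$ outside a set of measure $\eps'$. Freeze $y_j-\phi_j$, $u_j$ and $e^{-As}$ on each period of $g(N\cdot)$. For $N$ large in terms of $R$, this bounds the integral in \eqref{rec} by $C\eps'$. Hence $\|u_{T+1}\|\le C(\|e^{AT}\|C_0+\eps')$, with $C$ independent of $R$ and $T$.
\end{proof}

\section{The random dynamical system and its sample measures}\label{sec.rds}

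Represent $Z$ by a two-sided Wiener process $W$ as in the Appendix, and let $z(t):=\int_{-\infty}^te^{A(t-s)}\sigma\,dZ(s)$. We write $\omega$ for a realization of the noise and $\theta_t$ for the shift. The method of steps defines a continuous random dynamical system $\varphi$ on $\cC$. The function $w=y-z$ solves $\dot w=Aw+f(y(\cdot-1))$. So for a suitable $C_0$ the compact set
\[
\cB(\omega):=\{\xi:\|\xi-z_0\|_{\Lip}\le C_0/2\}
\]
absorbs tempered sets, both in the pullback and in the forward sense. Hence there is a random pullback attractor $\cA(\omega)\subset\cB(\omega)$ \cite{FS}.

In the spirit of \cite{Hairer}, an \emph{adapted solution} is a process satisfying
\begin{equation}\label{mild}
y(t)=z(t)+\int_{-\infty}^te^{A(t-s)}f(y(s-1))\,ds,\qquad t\in\R,
\end{equation}
which is adapted to a filtration $(\cF_t)$ such that the increments of $W$ before $t$ are $\cF_t$-measurable, and those after $t$ are independent of $\cF_t$. Put $\cG_j:=\cF_{j-1}$. By \eqref{mild}, $y_j-z_j$ is $\cG_j$-measurable. Hence, by \eqref{kernel}, for $0\le s<t\le1$,
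\begin{equation}\label{gauss}
\text{given $\cF_{j-1+s}$, the vector $y_j(t)$ is Gaussian with covariance at least $c(t-s)^{2H}\mathrm{Id}$.}
\end{equation}

If $\phi\in C^1$, then $y+\phi$ solves \eqref{SDDE} with $dZ$ replaced by $dZ+h\,dt$, where
\begin{equation}\label{shift}
\sigma h(t)=\dot\phi(t)-A\phi(t)-f\big((y+\phi)(t-1)\big)+f\big(y(t-1)\big).
\end{equation}
This corresponds to replacing $dW$ by $dW+\cD h\,dt$, with the causal operator $\cD$ of the Appendix.

\begin{lemma}\label{lem.gir}
Let $y$ be an adapted solution, and $h$ an adapted $\nu$-H\"older process supported in a deterministic compact subset of $[j-1,\infty)$. Assume that $h_i$ is $\cG_i$-measurable for all $i$, or that $\|\cD h\|_{L^2}$ is bounded. Let $\tilde y$ agree with $y$ up to time $j-1$, and afterwards solve \eqref{SDDE} with noise $dZ+h\,dt$. Then
\[
\bP(y\in E\mid\cG_j)=\E[\mathcal E\,1_E(\tilde y)\mid\cG_j],\qquad \mathcal E:=\exp\Big(-\int\cD h\cdot dW-\tfrac12\|\cD h\|_{L^2}^2\Big),
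\]
for measurable sets $E$ of paths, which may depend on $\cG_j$-measurable data. If $\|\cD h\|_{L^2}\le C_1$ on $\{\tilde y\in E\}$, then for $0<\vartheta<1$,
\begin{equation}\label{holder}
\bP(y\in E\mid\cG_j)\le C(\vartheta,C_1)\,\bP(\tilde y\in E\mid\cG_j)^\vartheta.
\end{equation}
\end{lemma}
\begin{proof}
We have $\E[\mathcal E|\cG_j]=1$. In the second case this is Novikov's criterion. In the first case it follows by successive conditioning, since $\cD h$ is $\cG_i$-measurable on $\Delta_i$, and on all of $\R$ when $i$ is large. By Girsanov's theorem $W+\int\cD h$ is a Wiener process under $\mathcal E\,d\bP$. The path $\tilde y$ is built from it and from the past as $y$ is built from $W$, which gives the identity. For $p>1$ we have $\E[\mathcal E^p;\|\cD h\|_{L^2}\le C_1|\cG_j]\le e^{p(p-1)C_1^2/2}$, and H\"older's inequality gives \eqref{holder}.
\end{proof}

The uniqueness proof below is a Girsanov coupling of the kind used in \cite{Hairer,HMS}.

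\begin{proposition}\label{prop.stat}
There is a stationary adapted solution. It is unique in law, and ergodic under the shift by any positive integer.
\end{proposition}
\begin{proof}
Let $y^T$ equal $z$ up to time $-T$ and solve \eqref{SDDE} afterwards. The functions $y^T-z$ are uniformly bounded and Lipschitz, so the laws of $(y^T,z,W)$ averaged over $T\in[n,2n]$ are tight. Any limit point is stationary and satisfies \eqref{mild}. Independence of the future increments of $W$ from the past is kept in the limit.

Realize two adapted solutions $y,y'$ with the same $W$, conditionally independent given $W$. The conditional law of each up to time $t$ depends only on the increments of $W$ before $t$. So they are adapted solutions for a common filtration. Let $\zeta$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$, and put $\phi=\zeta(y'-y)$. The function $h$ in \eqref{shift} is $\nu$-H\"older and supported in $[0,2]$, and $h_i$ is $\cG_i$-measurable. By Lemma~\ref{lem.gir} the laws of $y$ and $y'$ on $[1,\infty)$ are equivalent.

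An invariant event of a stationary $y$ agrees almost surely with an event in $\bigcap_t\cF_t$, and also with an event determined by $y|_{[1,\infty)}$. If it were nontrivial, conditioning on it and on its complement would give two adapted solutions with singular laws on $[1,\infty)$. This proves ergodicity, and uniqueness follows from Birkhoff's theorem.
\end{proof}

From now on $y$ is this stationary solution. The \emph{sample measure} $\mu_\omega$ is the conditional law of $y_0$ given the noise. It satisfies $\varphi(t,\omega)\mu_\omega=\mu_{\theta_t\omega}$. It is carried by $\cA(\omega)$, because $y_j\in\cB(\theta_j\omega)$ for all $j$. The \emph{Lyapunov exponents} are the almost sure limits
\[
\lambda_i:=\lim_{n\to\infty}\tfrac1n\log s_i(L_{0,n})\in[-\infty,\infty),
\]
where $s_1\ge s_2\ge\cdots$ are the singular values in $X$ \cite{Ruelle}. By \eqref{smooth}, $s_i(L_j)\le C/i$. Thus $\lambda_i\to-\infty$ and $\DKY<\infty$.

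\section{Small ball estimates}\label{sec.ball}

In this section $\Phi(x,u)$ is either $f(x+u)-f(x)$ or $Df(x)u$. A \emph{difference sequence} is a solution $(u_j)$ in $\cC$ of the corresponding recurrence \eqref{rec}, indexed by $\Z$ or by $j\ge j_0$, such that each $u_j$ is $\cG_j$-measurable.

We shall need to know how the estimates depend on $f$. So we assume that, for some $Q\ge2$ and $q\ge1$, we have $\|f\|_{C^3}\le Q$ and
\begin{equation}\label{sub}
\Leb\{|x|\le QR:\ |\Phi(x,u)|\wedge s_{\min}(\partial_x\Phi(x,u))\le\eps|u|\}\le Q^qe^{qR}\eps^{1/q}
\end{equation}
for $0<|u|\le1$, $R\ge1$, $0<\eps<1$. For the nonlinear $\Phi$ this follows from $\mathbf H_3$, with a larger $q$. A number $\delta>0$ is called \emph{small} if $\delta\le\delta_0/Q$. In this section $\delta_0,c,C$ depend only on $A,\sigma,H,\nu,q$ and on the parameters fixed in each statement. The exponents are
\[
b_0:=q(3d+2q+1),\quad b_1:=b_0+2,\quad b_2:=\frac{b_1+3}{\nu},\quad b_3:=b_1+b_2+1,\quad b_4:=(12b_3+1)^2.
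\]
Intervals are closed subintervals of $[0,1]$. Put
\[
F_0(s):=e^{-As}\Phi(y_j(s),u_j(s)),\qquad F_1(s):=e^{-As}\partial_x\Phi(y_j(s),u_j(s)).
\]
We call $(y_j,u_j)$ \emph{$\delta$-regular} if $\|y_j\|_\nu\le1/\delta$ and, in case $\|u_j\|_{\Lip}\le1/\delta$, the following holds. Every interval $I$ of length $\delta$ which has a point with $\delta\le|u_j|\le\frac12$ contains an interval $J$ of length $\delta^{b_2}$ on which
\begin{equation}\label{reg}
|F_0|\ge\delta^{b_1},\qquad s_{\min}(F_1)\ge\delta^{b_1},\qquad \operatorname{osc}F_0,\ \operatorname{osc}F_1\le\delta^{b_1+1}.
\end{equation}
Since $F_0$ is the derivative of $e^{-At}u_{j+1}(t)$, for small $\delta$ this implies
\begin{equation}\label{nocollapse}
\sup_I|u_{j+1}|\ge\delta^{b_3}.
\end{equation}

\begin{lemma}\label{lem.reg}
If $u_j$ is $\cG_j$-measurable and $\delta$ is small, then $(y_j,u_j)$ is $\delta$-regular outside an event of probability $e^{-c\log^2\delta}$.
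\end{lemma}
\begin{proof}
Let $R=\log(1/\delta)$. We have $\|y_j-z_j\|_{\Lip}\le CQ$. By Fernique's theorem we may therefore assume $\|y_j\|_\nu\le QR$ and $\|y_j\|_\nu\le1/\delta$.

Call $t\in\delta^3\N\cap(0,1]$ bad if $0<|u_j(t)|\le1$ and $y_j(t)$ lies in the set in \eqref{sub}, with $u=u_j(t)$ and $\eps=\delta^{b_0}$. By \eqref{gauss}, given the past up to the previous grid point, $t$ is bad with probability at most $C\delta^{-3d}Q^q\delta^{-q}\delta^{b_0/q}\le\frac12$. So outside probability $\delta^{-3}2^{-1/(3\delta)}$ there is no run of $1/(3\delta)$ consecutive bad points.

Now let $I$ be as in the definition. It contains an interval $I'$ of length $\delta^2/2$ on which $\delta/2\le|u_j|\le1$, and $I'$ contains a grid point which is not bad. There $|F_0|$ and $s_{\min}(F_1)$ are at least $c\delta^{b_0+1}\ge2\delta^{b_1}$. On $I'$ the $\nu$-H\"older constants of $F_0,F_1$ are at most $CQ/\delta\le\delta^{-2}$. This gives \eqref{reg}.
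\end{proof}

Fix $\psi\in C_c^\infty((0,1))$ with $\psi\ge0$ and $\int\psi=1$. For $\sn\in\N$ and $\alpha\in(\R^d)^{\sn}$ put $\phi_\alpha(t):=\sum_{i=1}^{\sn}\alpha_i\psi(\sn t-i+1)$. We call the summands \emph{bumps}. Given $j$, let $T_\alpha$ be the map which adds $\phi_\alpha$ to $y_j$, and leaves all other segments of $y$ and all $\cG_j$-measurable data unchanged. The $u_i$ with $i>j$ are recomputed from \eqref{rec}. Events are regarded as sets of points $\mathbf y$, each consisting of a path and such data. Let $U(\alpha)$ be the value of $u_{j+1}$ at $T_\alpha\mathbf y$. If $\|u_j\|_\infty\le1$, then
\begin{equation}\label{DU}
(DU(0)\alpha)(t)=e^{At}\int_0^tF_1(s)\phi_\alpha(s)\,ds,\qquad \|D^2U\|_\infty\le CQ.
\end{equation}

\begin{lemma}\label{lem.slice}
Let $\rho$ be small, $\sn\le1/\rho$, and let $E$ be an event on which $\|y_j\|_\nu\le1/\rho$.

$(i)$ Suppose that for each $\mathbf y\in E$ there is a $k$-dimensional subspace of $(\R^d)^{\sn}$, all of whose translates meet $\{|\alpha|\le2\rho^5:T_\alpha\mathbf y\in E\}$ in $k$-volume at most $v$. Then $\bP(E|\cG_j)\le C_\vartheta(\rho^{-6k}v)^\vartheta$ for $0<\vartheta<1$.

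$(ii)$ Suppose that for each $\mathbf y\in E$ there is a real function $F$ on $\{|\alpha|\le1\}$ with $|\nabla F(0)|\ge\rho$ and $\|D^2F\|\le1/\rho$, such that $|F(\alpha)|\le\rho^{12}$ whenever $T_\alpha\mathbf y\in E$. Then $\bP(E|\cG_j)\le\rho^2$.
\end{lemma}
\begin{proof}
$(i)$ Let $|\alpha|\le\rho^5$. If $T_\alpha\mathbf y\in E$, the function $h$ in \eqref{shift} has $\|h\|_\nu\le CQ\sn^2|\alpha|/\rho\le C\rho$, so $\|\cD h\|_{L^2}\le1$ by \eqref{CM}. Raise \eqref{holder} to the power $1/\vartheta$, and average it over the uniform probability $\pi$ on the ball $\{|\alpha|\le\rho^5\}$. This gives
\[
\bP(E|\cG_j)^{1/\vartheta}\le C\,\E\big[\pi\{\alpha:T_\alpha\mathbf y\in E\}\,\big|\,\cG_j\big].
\]
If the set in braces contains some $\alpha_0$, apply the hypothesis at $T_{\alpha_0}\mathbf y$. The ratio of the volumes of the unit balls in dimensions $N-1$ and $N$ is at most $\sqrt N$. By Fubini's theorem, the set has $\pi$-measure at most $v(\sqrt{\sn d}/\rho^5)^k\le\rho^{-6k}v$.

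$(ii)$ On $\{|\alpha|\le2\rho^5\}$ the derivative of $F$ in the direction of $\nabla F(0)$ is at least $\rho/2$. Apply $(i)$ with $k=1$, $v=4\rho^{11}$ and $\vartheta=\frac12$.
\end{proof}

Note that the subspace and the function $F$ may depend on the whole future of $y$.

By \eqref{DU}, we can steer $u_{j+1}$ only where $u_j$ is not too small. Call $\xi\in\cC$ \emph{$(\delta,\eps)$-spread} if every interval of length $\delta$ has a point with $|\xi|\ge\eps$.

\begin{lemma}\label{lem.spread}
Fix $m\in\N$. Let $\delta$ be small and $(u_i)$ a difference sequence. The probability that
\begin{equation}\label{window}
\delta\le\|u_i\|_\infty\le\tfrac12,\qquad\|u_i\|_{\Lip}\le1/\delta
\end{equation}
for all $j\le i\le j+3m$, while none of these $u_i$ is $(\delta,\delta^{b_4})$-spread, is at most $2\delta^m$.
\end{lemma}
\begin{proof}
Put $b=12b_3+1$. For $\eps\le\delta$ and $t\in[\eps,1]$, let $E(i,\eps,t)$ be the event that $u_i$ satisfies \eqref{window}, $(y_i,u_i)$ is $\eps$-regular, $\sup_{[0,t]}|u_i|\ge\eps$, and $|u_{i+1}(t)|\le\eps^b$.

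Take $\sn=\lceil2\eps^{-b_2}\rceil$ and $\rho=\eps^{b_3}$, and let $F(\alpha)$ be the first coordinate of $e^{-At}U(\alpha)(t)$. On this event some bump is supported in an interval $J\subset[0,t]$ as in \eqref{reg}. By \eqref{DU}, $|\nabla F(0)|\ge\eps^{b_1}/(2\sn)\ge\rho$. So Lemma~\ref{lem.slice}$(ii)$ gives $\bP(E(i,\eps,t)|\cG_i)\le\eps^2$.

The event
\[
B_i:=E(i,\delta,1)\cup\bigcup_{t\in\delta\N\cap(0,1]}E(i+2,\delta^b,t)
\]
is $\cG_{i+3}$-measurable, and $\bP(B_i|\cG_i)\le\delta$. Thus $B_j,B_{j+3},\dots,B_{j+3m-3}$ all occur with probability at most $\delta^m$. By Lemma~\ref{lem.reg}, all the regularity conditions involved hold outside probability $\delta^m$. Suppose that they hold, that \eqref{window} holds, and that $B_i$ fails. Then $|u_{i+2}(0)|=|u_{i+1}(1)|>\delta^b$, and hence $|u_{i+3}|>\delta^{b^2}=\delta^{b_4}$ on $\delta\N\cap(0,1]$.
\end{proof}

\begin{lemma}\label{lem.control}
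Let $\delta$ be small, $\eps=\delta^{b_4}$, $\sn=\lceil2\eps^{-b_2}\rceil$ and $\rho=\eps^{b_3}$. Suppose that $u_j$ satisfies \eqref{window} and is $(\delta,\eps)$-spread, and that $(y_j,u_j)$ is $\eps$-regular. Then there is a linear map $\xi\mapsto\alpha[\xi]$ on $W^{1,2}$ with $|\alpha[\xi]|\le\rho^{-1}\|\xi\|_{1,2}$, such that
\[
\|U(\alpha)-U(\alpha')-\xi\|\le C\delta^{1/2}\|\xi\|_{1,2}\qquad\text{if }\alpha-\alpha'=\alpha[\xi]\text{ and }|\alpha|,|\alpha'|\le2\rho^5.
\]
\end{lemma}
\begin{proof}
Divide $[0,1]$ by points $0=t_0<t_1<\cdots$ into cells of length between $\delta$ and $2\delta$. In each cell choose one bump supported in an interval on which \eqref{reg} holds with $\eps$ in place of $\delta$. The other bumps get coefficient zero. Put $g(t)=e^{-At}\xi(t)$ and $w(t)=\int_0^tF_1\phi_\alpha$. The equations $w(t_i)=g(t_i)$, $i\ge1$, determine $\alpha=\alpha[\xi]$, and $|\alpha[\xi]|\le C\sn\eps^{-b_1}\|\xi\|_{1,2}\le\rho^{-1}\|\xi\|_{1,2}$.

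On the support of a chosen bump, $F_1(s)F_1(s')^{-1}=\mathrm{Id}+O(\eps)$. Hence $|w(t)-w(t_{i-1})|\le2|w(t_i)-w(t_{i-1})|$ on the $i$th cell. So $|w-g|\le C\|\xi\|_{1,2}$ on the first cell, and $|w-g|\le C\delta^{1/2}\|\xi\|_{1,2}$ elsewhere. This gives $\|DU(0)\alpha[\xi]-\xi\|\le C\delta^{1/2}\|\xi\|_{1,2}$. By \eqref{DU}, the nonlinear error is at most $CQ\rho^4\|\xi\|_{1,2}$.
\end{proof}

\section{Random pullback attractors and their dimension}\label{sec.main}

Let $B(\xi,\eps)$ denote a closed ball in $\cC$. We begin with the upper bound, which follows the covering argument of \cite{DO,Led}.

\begin{lemma}\label{lem.upper}
Almost surely, $\limsup_{\eps\to0}\log\mu_\omega(B(y_0,\eps))/\log\eps\le\DKY$.
\end{lemma}
\begin{proof}
By \eqref{smooth} and the invariance of $\mu_\omega$, it suffices to work with the norm of $X$. Let $\DKY<s<s'<s''$ and $k=\lfloor\DKY\rfloor$. Then $\lambda_{k+1}<0$, and for $\chi\in(\lambda_{k+1},0)$ close enough to $\lambda_{k+1}$ we have $\sum_{i\le k}(\lambda_i-\chi)^+<s|\chi|$.

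Let $\kappa>0$, $m\in\N$ and $\varsigma=e^{m\chi}$. Call a block of $m$ steps of a solution good if its linearization maps the unit ball into a union of at most $\varsigma^{-s}$ balls of radius $\varsigma/4$. An ellipsoid with semi-axes $s_1\ge s_2\ge\cdots$ and $s_{k+1}\le\varsigma/8$ is covered by $C_k\prod_{i\le k}\max(1,s_i/\varsigma)$ such balls. So for large $m$ a block of $y$ is good with probability greater than $1-\kappa$.

Fix $\omega$. By \eqref{smooth} and \eqref{quad} there is $\eps_0=\eps_0(m)$ with the following property. A set of diameter at most $\eps\le\eps_0$ which contains the starting point of a good block is mapped, in $m$ steps, into $\varsigma^{-s}$ sets of diameter at most $\varsigma\eps$. The embedding $W^{1,2}\subset X$ is compact, so by \eqref{smooth} every set of diameter at most $\eps$ is mapped, in one step, into $C_\chi$ sets of diameter at most $e^\chi\eps$.

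Consider the points of $\cB(\theta_{-nm}\omega)$ for which at most $\kappa n$ of the next $n$ blocks are bad. Treat each pattern of good and bad blocks separately. The image $S_n$ of these points at time $0$ is then covered by
\[
C(m)\,2^n\varsigma^{-sn}C_\chi^{\kappa mn}\le C(m)\varsigma^{-s'n}
\]
sets of diameter at most $\eps_0\varsigma^n$, if $\kappa$ is small and $m$ is large. The points of $S_n$ whose ball of radius $\eps_0\varsigma^n$ has measure at most $\varsigma^{s''n}$ therefore have total measure at most $C(m)\varsigma^{(s''-s')n}$. By Birkhoff's theorem $y_0\in S_n$ for all large $n$. The Borel--Cantelli lemma bounds the upper limit by $s''$.
\end{proof}

The lower bound rests on the following two-point estimate.

\begin{proposition}\label{prop.two}
Assume $\mathbf H_3$. Let $0<s'<s$ with $\Lambda(s)>0$, and let $C_1>0$. There are $\eta>0$, $N_0$, and events $G_N$ determined by $y$ and increasing to a set of full measure, with the following property. For all $N\ge N_0$ and all nonlinear difference sequences with $\sup_j\|u_j\|_{\Lip}\le C_1$,
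\[
\bP\Big(G_N,\ \|u_0\|_\infty\le e^{-N},\ \|u_{-n}\|_\infty>e^{-\eta(N+n)}\text{ for some }n\ge0\Big)\le e^{-s'N}.
\]
\end{proposition}
\begin{proof}
Since $\Lambda(s)>0$, the exponent $\lambda_{\lceil s\rceil}$ is finite. We use Proposition~\ref{prop.met} and its notation, with $\chi_p=\lambda_{\lceil s\rceil}$, so that $k\ge s$. Choose $\kappa\in(0,\frac12)$, then $m$, and then $\eta$, such that
\[
(7kb_3b_4+2s)\kappa\le\tfrac12\min(s-s',\Lambda(s)),\qquad \kappa m\ge s+1,\qquad \eta b_3^{3m+2}\le\kappa,
\]
and $4\eta<\min_{l\le p}(\chi_l-\chi_{l+1})$. Let $G_N$ be the event that the conclusions of Proposition~\ref{prop.met} hold and $\ell_{-n}\le e^{\eta(N+n)/2}$ for all $n\ge0$.

Let $E_n$ be the part of our event on which $n$ is the least index with $\|u_{-n}\|_\infty>e^{-\eta(N+n)}$. Then $n\ge1$. Put $\tau=e^{-(N+n)}$ and $\delta=\tau^\kappa$. Below $N$ is large, and constants are independent of $N$, $n$ and the sequence.

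\emph{Step 1: the difference spreads out.} On $E_n$ we have $\|u_i\|_\infty\le\frac12$ for $-n<i\le0$. Since $u_{-n}(1)=u_{-n+1}(0)$, there is a point where $\tau^\eta\le|u_{-n}|\le\frac12$. By Lemma~\ref{lem.reg} and \eqref{nocollapse}, outside probability $\tau^{s+1}$,
\[
\|u_{-n+i}\|_\infty\ge\tau^{\eta b_3^i}\ge\delta\qquad\text{for }1\le i\le\min(n,3m+2).
\]
If $n\le3m+2$, this contradicts $\|u_0\|_\infty\le e^{-N}$. Otherwise Lemmas~\ref{lem.spread} and~\ref{lem.reg} show that, outside a further probability $3\tau^{s+1}$, the assumptions of Lemma~\ref{lem.control} hold for some $j\in[-n+1,-n+3m+1]$.

Fix $j$ in this range. Let $E$ be the event that $G_N$ and those assumptions hold, that $\|u_0\|_\infty\le e^{-N}$, and that $\|u_i\|_\infty\le e^{-\eta(N+|i|)}$ for $j<i\le0$. We bound $\bP(E)$ by Lemma~\ref{lem.slice}$(i)$, with $\sn$ and $\rho=\tau^{\kappa b_3b_4}$ as in Lemma~\ref{lem.control}.

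\emph{Step 2: a transversal disc.} Fix $\mathbf y\in E$. We use the splittings and norms of this one point. They serve for all $T_\alpha\mathbf y$, because $T_\alpha$ does not change $\Psi_i$ or $L_i$ for $i>j$.

Put $Y=Y^1_{j+1}\oplus\dots\oplus Y^p_{j+1}$. Each $\xi\in Y$ equals $L_j\xi'$ with $\tn{\xi'}_j\le C\tn\xi_{j+1}$, so $\|\xi\|_{1,2}\le C\tn\xi_{j+1}$ by \eqref{smooth}. Also $\ell_{j+1}\le\delta^{-1/4}$. Lemma~\ref{lem.control} therefore gives
\begin{equation}\label{disc}
\tn{U(\alpha)-U(\alpha')-\xi}_{j+1}\le\tfrac14\tn\xi_{j+1}\quad\text{if }\xi\in Y,\ \alpha-\alpha'=\alpha[\xi],\ |\alpha|,|\alpha'|\le2\rho^5.
\end{equation}
In particular $\alpha[Y]$ has dimension $k$. Fix $\alpha_0$, and let $S$ be the set of $\xi\in Y$ for which $\alpha=\alpha_0+\alpha[\xi]$ satisfies $|\alpha|\le2\rho^5$ and $T_\alpha\mathbf y\in E$.

\emph{Step 3: cones.} Let $\xi,\xi'\in S$, and let $w_i$ be the difference of the two corresponding sequences. By \eqref{quad} and the definition of $G_N$,
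\[
\tn{w_{i+1}-L_iw_i}_{i+1}\le Ce^{-\eta N/2}\tn{w_i}_i\qquad(j<i<0).
\]
Moreover $\tn{w_{j+1}}_{j+1}\le\frac12$ and $\tn{w_0}_0\le Ce^{-N+\eta N/2}$. By \eqref{disc}, $\tn{\xi-\xi'}_{j+1}\le1$.

For $1\le l\le p$ let $\pi_l$ be the projection onto the components of index greater than $l$. If $w_i$ lies in the cone $\tn{\pi_lw}_i\le\tn{w-\pi_lw}_i$, then
\[
\tn{w_{i+1}-\pi_lw_{i+1}}_{i+1}\ge e^{\chi_l-2\eta}\tn{w_i}_i,\qquad \tn{\pi_lw_{i+1}}_{i+1}\le e^{\chi_{l+1}+2\eta}\tn{w_i}_i,
\]
so $w_{i+1}$ lies in the cone too. By \eqref{disc}, $w_{j+1}$ lies in the cone if $\tn{\pi_l(\xi-\xi')}_{j+1}\le\frac12\tn{\xi-\xi'}_{j+1}$. Comparing the resulting growth with the bound on $w_0$, we find in all cases
\begin{equation}\label{graph}
\tn{\xi-\xi'}_{j+1}\le\max\big(r_l,\,2\tn{\pi_l(\xi-\xi')}_{j+1}\big),\qquad r_l:=\min\big(1,C\tau^{-2\eta}e^{-N-n\chi_l}\big).
\end{equation}

\emph{Step 4: volume.} Taking $l=p$ in \eqref{graph} shows that $S$ has diameter at most $r_p$. Let $l<p$, and take a subset of $S$ of diameter at most $r_{l+1}$. Its image under $\pi_l$ is covered by $C(r_{l+1}/r_l)^{m_{l+1}+\dots+m_p}$ sets of diameter $r_l/2$. By \eqref{graph} this splits the subset into pieces of diameter at most $r_l$.

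Doing so for $l=p-1,\dots,1$ covers $S$ by $Cr_1^{-k}\prod_lr_l^{m_l}$ sets of diameter at most $r_1$. Hence the $k$-volume of $\alpha[S]$ is at most
\[
C\rho^{-k}\prod_{l\le p}r_l^{m_l}\le C\rho^{-k}\tau^{-2\eta s}e^{-sN-n\Lambda(s)}.
\]
Here we bounded $\min(1,x)$ by $x$ in the first $\lfloor s\rfloor$ factors, by $x^{s-\lfloor s\rfloor}$ in the next one, and by $1$ in the others. Lemma~\ref{lem.slice}$(i)$ and the choice of $\kappa$ now give
\[
\bP(E_n)\le4\tau^{s+1}+C_\vartheta\exp\big(-\tfrac\vartheta2[(s+s')N+n\Lambda(s)]\big).
\]
Choose $\vartheta$ with $\vartheta(s+s')>2s'$ and sum over $n$.
\end{proof}

We come to the main result. The proof of $(i)$ combines local stability with controllability, as in \cite{FGS}.

\begin{theorem}\label{thm.main}
Let $\mathbf H_1,\mathbf H_2$ hold, let $H\in(0,1)$, and let $\sigma$ be invertible.

$(i)$ If $\lambda_1<0$, then almost surely the pullback attractor of \eqref{SDDE} is a singleton $\{a(\omega)\}$, and $\|\varphi(t,\omega)\xi-a(\theta_t\omega)\|_\infty\to0$ exponentially as $t\to\infty$, uniformly for $\xi$ in bounded sets.

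$(ii)$ If $\lambda_1>0$ and $\mathbf H_3$ holds, then almost surely, for $\mu_\omega$-almost every $\xi$,
\[
\lim_{\eps\to0}\frac{\log\mu_\omega(B(\xi,\eps))}{\log\eps}=\DKY.
\]
In particular the Hausdorff dimension of $\cA(\omega)$ is at least $\DKY\ge1$.
\end{theorem}
\begin{proof}
$(i)$ Use Proposition~\ref{prop.met} with $p=0$ and $\chi_1+2\eta=:-c<0$. By \eqref{quad}, every orbit of the maps $\Psi_i$ satisfies $\tn{u_{i+1}}_{i+1}\le(e^{\chi_1+\eta}+C\ell_{i+1}\tn{u_i}_i)\tn{u_i}_i$. Let $S_j$ be the event that $\|u_j\|\le\eps$ implies $\|u_{j+n}\|\le e^{-cn}$ for all $n\ge0$. It depends only on $(y_i)_{i\ge j}$. Since $\ell$ is tempered, $\bP(S_j)>\frac12$ for some $\eps>0$.

Take $T$ from Lemma~\ref{lem.steer}. Choose $R$ so that $\max_{1\le j\le T}\|y_j\|_\nu\le R$ with probability greater than $\frac12$, and take the corresponding $\phi$. With positive probability, the path $y+\phi$ then has the following property: $\|u_1\|_{\Lip}\le C_0$ implies $\|u_{T+1+n}\|\le e^{-cn}$ for all $n\ge0$. By Lemma~\ref{lem.gir}, the path $y$ also has it with positive probability.

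By ergodicity, almost surely this property holds for infinitely many negative and infinitely many positive shifts of $y$. Differences of points of $\cB$ have Lipschitz norm at most $C_0$. Since $\cA\subset\cB$ is strictly invariant, the negative shifts give $\cA(\omega)=\{y_0\}$. The positive shifts and \eqref{smooth} give the forward convergence.

$(ii)$ By concavity, $\Lambda>0$ on $(0,\DKY)$. Fix $0<s'<s<\DKY$.

We first show that $\mu_\omega$ has no atoms. Invariance gives $\mu_{\theta_1\omega}(\{y_1\})\ge\mu_\omega(\{y_0\})$, so this mass is constant by ergodicity. Suppose it is positive. Then $\mu_\omega$ consists of a fixed finite number $P$ of atoms. Given $N$ and $\eps>0$, approximate the atoms in probability by functions of the increments of $Z$ on some interval $[-T,T]$, $T\in\N$. This gives a random set $\mathcal S$ of at most $P$ points with $\bP(\operatorname{dist}(y_0,\mathcal S)>e^{-N}/2)\le\eps$.

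Let $\phi$ be the translate to $\Delta_{-T}$ of $\psi$ times a unit vector. For $0\le i\le P$, let $y^{(i)}$ equal $y+i\phi$ up to time $-T$, and afterwards solve \eqref{SDDE} with the noise $Z$. Then $y^{(i)}$ is driven by $dZ+i\sigma^{-1}(\dot\phi-A\phi)dt$. This shift is deterministic and does not change $\mathcal S$. Let $\mathbb Q_i$ be the corresponding Girsanov measure. Then $\bP(\cdot)\le C\,\mathbb Q_i(\cdot)^{1/2}$, with $C$ independent of $T$. For $i'\ge i$, the law of $(y^{(i)},y^{(i')})$ under $\mathbb Q_i$ is that of $(y,y^{(i'-i)})$ under $\bP$.

Either one of the $P+1$ points $y^{(i)}_0$ is farther than $e^{-N}/2$ from $\mathcal S$, or two of them are within $e^{-N}$ of each other. Hence
\[
1\le C\eps^{1/2}+C\sum_{i=1}^P\bP\big(\|y^{(i)}_0-y_0\|_\infty\le e^{-N}\big)^{1/2}.
\]
The difference sequence $(y^{(i)}_j-y_j)_{j\ge-T}$ starts from $i\phi_{-T}$, and its Lipschitz norms are bounded independently of $T$. By Proposition~\ref{prop.two}, each probability in the sum is at most $\bP(G_N^c)+e^{-s'N}$ for large $N$. This is a contradiction for $\eps$ small and $N$ large.

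Now let $y'$ be a conditionally independent copy of $y$ given the noise, as in the proof of Proposition~\ref{prop.stat}. Then $u=y'-y$ is a stationary difference sequence with $\|u_j\|_{\Lip}\le C_0$. Since there are no atoms, $u_0\ne0$ almost surely. By Poincar\'e recurrence, $\limsup_n\|u_{-n}\|_\infty>0$. So Proposition~\ref{prop.two} gives
\[
\E\big[1_{G_N}\,\mu_\omega(B(y_0,e^{-N}))\big]=\bP(G_N,\|u_0\|_\infty\le e^{-N})\le e^{-s'N}.
\]
By Markov's inequality and the Borel--Cantelli lemma, the lower local dimension of $\mu_\omega$ at $y_0$ is almost surely at least $s'$. Let $s'\uparrow\DKY$ and use Lemma~\ref{lem.upper}. The last assertion follows from the mass distribution principle.
\end{proof}

\begin{remark}
By \eqref{rec}, $\|u_{j+1}\|_{\Lip}\le C\|u_j\|_\infty$. Together with invariance, this shows that the theorem also holds in the H\"older phase spaces used in \cite{CDH}.
\end{remark}

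\section{High-dimensional chaos in the Ikeda equation}\label{sec.ikeda}

Fix $a,\beta,\sigma>0$ and $\gamma$, and consider the scalar equation
\begin{equation}\label{ikeda}
dy(t)=[-ay(t)+\beta K^\gamma\sin(Ky(t-r))]\,dt+\sigma\,dZ(t),\qquad \frac1{2H}-1<\gamma<\frac1H-1,
\end{equation}
for large $K$. For $H>\frac12$ one may take $\gamma=0$, and for white noise any $\gamma\in(0,1)$. Put
\[
\Gamma:=K^{1+\gamma-1/(2H)},
\]
a positive power of $K$. As before $r=1$. Constants in this section do not depend on $K$.

We apply Section~\ref{sec.ball} to the linear recurrence, for which \eqref{sub} holds with $Q=K^{4+\gamma}$ and $q=2$. The norms of $L_j$ as a map $X\to X$ and $X\to W^{1,2}$ are at most $Q^2$. For small $\delta$, outside probability $e^{-c\log^2\delta}$, we have:
\begin{itemize}
\item[(a)] $\|y_j\|_\nu\le1/\delta$, and every interval of length $\delta$ contains one of length $\delta^{b_2}$ on which $|f'(y_j)|$ and $|f''(y_j)|$ are at least $c\delta^{b_1}$;
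\item[(b)] for all $\xi$ with $\|\xi\|_{1,2}\le1/\delta$ and all intervals $I$ with $|I|\ge\delta$ and $\sup_I|\xi|\ge\delta$, we have $\sup_I|L_j\xi|\ge\delta^{5b_3}$.
\end{itemize}
Indeed, (a) is Lemma~\ref{lem.reg} for $u_j\equiv\frac12$. For (b), use (a) on an interval of length $\delta^5$ on which $|\xi|\ge\delta/2$.

Fix $k\in\N$ and put $a_n:=\E\log\|\wedge^kL_{0,n}\|$. Then $a_0=0$ and $a_n/n\to\Lambda(k)$. Iterating (b) on the polynomials of degree less than $k$ gives $b=b(n,k)$ such that
\begin{equation}\label{UI}
\bP(s_k(L_{0,n})\le\delta^b)\le\delta\qquad\text{for small }\delta.
\end{equation}
In particular $a_n$ is finite. The next lemma bounds $\Lambda(k)$ from below in terms of any single $a_n$.

\begin{lemma}\label{lem.finite}
There is $C$ such that, if $0\le\lambda\le k\log\Gamma$ and $\Lambda(k)<\lambda$, then $a_n\le\lambda n+C\log K$ for all $n$.
\end{lemma}
\begin{proof}
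Let $N=\lceil kb_4\rceil+2$ and $m=3N+2$. We shall prove that
\begin{equation}\label{glue}
a_{2n+m}\ge2a_n-C\log K\qquad\text{whenever }a_n\ge a_{n-1}.
\end{equation}
This suffices. The sequence $a_n-\lambda n$ tends to $-\infty$, so it has a maximum $a^*$ at some $n$. If $n=0$ we are done. Otherwise $a_n\ge a_{n-1}$, and \eqref{glue} gives $a^*\ge2a^*-\lambda m-C\log K$.

\emph{Step 1: reduction to a determinant.} Let $V$ be spanned by the first $k$ left singular vectors of $L_{-n,0}$, and $V'$ by the first $k$ right singular vectors of $L_{m,m+n}$, chosen measurably. Let $M:V\to V'$ be $L_{0,m}$ followed by the orthogonal projection. Then
\[
a_{2n+m}\ge2a_n+\E\log|\det M|.
\]
Put
\[
\Theta:=\log\frac{Q^{2k}\|\wedge^kL_{-n,-1}\|}{\|\wedge^kL_{-n,0}\|},\qquad \Theta':=\log\frac{Q^{2k}\|\wedge^kL_{m+1,m+n}\|}{\|\wedge^kL_{m,m+n}\|}.
\]
Both are nonnegative, with mean $2k\log Q+a_{n-1}-a_n\le C\log K$.

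The operator $L_{-1}$ maps a $k$-dimensional space onto $V$, with determinant at least $Q^{2k}e^{-\Theta}$ and norm at most $Q^2$. So each unit $v\in V$ equals $L_{-1}v'$ with $\|v'\|\le e^\Theta$. Likewise each unit $p\in V'$ equals $L_m^*p'$ with $\|p'\|\le e^{\Theta'}$.

By a \emph{power} we mean $\delta^b$, with $b\ge1$ depending only on $k,H,\nu$. We claim that for some power and all small $\delta$,
\begin{equation}\label{tail}
\bP\big(\Theta\vee\Theta'\le\log(1/\delta),\ |\det M|<\delta^b\big)\le\delta.
\end{equation}
Integrating this tail bound gives $\E\log^-|\det M|\le C(\log Q+\E\Theta+\E\Theta')$, and so \eqref{glue}. To prove \eqref{tail}, assume $\Theta\vee\Theta'\le\log(1/\delta)$. We may also assume (a) and (b) for $0\le j\le m$, at the finitely many powers used below.

\emph{Step 2: the functionals.} For a unit $p\in V'$,
\begin{gather*}
\langle p,L_{m-1}\xi\rangle=P(0)\xi(1)+\int_0^1P(s)f'(y_{m-1}(s))\xi(s)\,ds,\\
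P(s):=e^{-a(1-s)}p(1)+\int_s^1e^{-a(t-s)}p(t)\,dt.
\end{gather*}
The same formula for $p=L_m^*p'$ shows that the $L^2$ component of $p$ has $(\nu\wedge\frac12)$-H\"older norm at most $\delta^{-4}$. Hence $\|P\|_{\Lip}\le C\delta^{-4}$. Either $|P(1)|\ge\frac12$, or that component has modulus at least $\frac14$ on an interval whose length is a power. In both cases $\|P\|_\infty$ is at least a power. So for any sufficiently high power $\delta_1$, we have $|P|\ge\delta_1$ on some interval of length $\delta_1$.

\emph{Step 3: the vectors.} There is a power $\delta'$ such that $u_i=\delta'L_{0,i}v$ satisfies $\|u_i\|_{\Lip}\le\frac12$ for all unit $v\in V$ and $1\le i<m$. By (b) we can fix $\delta_1$ so that also $\|u_i\|_\infty\ge\delta_1$.

The space $V$ is $\cG_0$-measurable. Apply Lemma~\ref{lem.spread}, with $\delta_1$ and $N$, to each point of a $\cG_0$-measurable $\delta_1^{b_4}$-net in its unit sphere. Outside probability $2(3\delta_1^{-b_4})^k\delta_1^N\le\delta/4$, every unit $v\in V$ then has some $u_i$, $i<m$, which is $(\delta_1,\delta_1^{b_4}/2)$-spread. By (b) there is a power $\delta_2$ such that $L_{0,m-1}v$ is $(\delta_1,\delta_2)$-spread for every unit $v\in V$.

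Let $T_\alpha$ act on $y_{m-1}$. It leaves $V$ and $V'$ fixed, and turns $M$ into $M(\alpha)$, with
\[
\langle p,(DM(0)\alpha)v\rangle=\int_0^1P\,f''(y_{m-1})\,(L_{0,m-1}v)\,\phi_\alpha\,ds.
\]
By Step 2, the spreading and (a), there is an interval, whose length is a power, on which each of the first three factors has modulus at least a power. Choose $\sn$ so that any interval of this length contains a bump. Then there is a power $\eps_0\le1/\sn$ such that
\[
|\nabla_\alpha\langle p,M(\alpha)v\rangle|_{\alpha=0}\ge\eps_0\ \text{ for all unit }p\in V',\,v\in V,\qquad \|M(\cdot)\|_{C^2},\ \|y_{m-1}\|_\nu\le1/\eps_0.
\]
Let $E^*$ be the event that these bounds hold. We have shown that it contains $\{\Theta\vee\Theta'\le\log(1/\delta)\}$, up to probability $\delta/2$.

\emph{Step 4: the rank.} For $1\le l\le k$ put $\rho_l=\eps_{l-1}^{k+2}$, $\eps_l=\rho_l^{12}$, and
\[
E_l:=E^*\cap\{\|\wedge^{l-1}M\|\ge\eps_{l-1},\ \|\wedge^lM\|<\eps_l\}.
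\]
At a point of $E_l$, let $F(\alpha)$ be the leading $l\times l$ minor of $M(\alpha)$ in the singular bases of $M(0)$. Then
\[
\nabla F(0)=\sum_{i\le l}\nabla M_{ii}(0)\prod_{i'\le l,\ i'\ne i}s_{i'}(M).
\]
The term $i=l$ has norm at least $\eps_{l-1}^2$. The other terms contain the factor $s_l(M)\le\eps_l/\eps_{l-1}$, and their sum has norm at most $k\eps_0^{-k}\eps_l/\eps_{l-1}$. So $|\nabla F(0)|\ge\rho_l$. Also $\|D^2F\|\le C\eps_0^{-k}\le1/\rho_l$, and $|F(\alpha)|<\eps_l$ whenever $T_\alpha\mathbf y\in E_l$.

Lemma~\ref{lem.slice}$(ii)$ gives $\bP(E_l)\le\rho_l^2$. The events $E_l$ cover $E^*\cap\{|\det M|<\eps_k\}$, so \eqref{tail} follows.
\end{proof}

It remains to compute the growth over a fixed number of steps. The bound \eqref{osc} below follows \cite{CG}, and the use of a shift to bound fluctuations from below is as in \cite{Chat}.

\begin{lemma}\label{lem.short}
We have $\lambda_1\le\log\Gamma+C$. For each fixed $n$, $\liminf_{K\to\infty}a_n/\log\Gamma\ge kn$.
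\end{lemma}
\begin{proof}
For random variables depending on $K$, write $S\preceq S'$ if $\bP(S>K^\eps S')\to0$ for every $\eps>0$.

\emph{Step 1: upper bounds.} Let $0\le s<t\le1$, and let $w$ be an $\cF_{j-1+s}$-measurable function with $|w|\le1$. Then for $p\ge1$,
\begin{equation}\label{osc}
\E\Big[\Big|\int_s^tw\,e^{iKy_j}\Big|^p\,\Big|\,\cF_{j-1+s}\Big]^{1/p}\le C_pK^{-1/(2H)}(t-s)^{1/2},
\end{equation}
and likewise with $2K$ in the exponential. This is trivial if $t-s\le K^{-1/H}$. Otherwise divide $[s,t]$ by points $t_l$ into at most $2(t-s)K^{1/H}$ pieces of length at most $K^{-1/H}$. By \eqref{gauss}, the conditional expectation of the integral given $\cF_{j-1+t_l}$ differs from $\int_s^{t_l}w\,e^{iKy_j}$ by at most $\int_0^\infty e^{-cK^2v^{2H}}dv=CK^{-1/H}$. So this martingale has initial value and increments $O(K^{-1/H})$, and Azuma's inequality gives \eqref{osc}.

Since $f'(x)=\beta K^{1+\gamma}\cos Kx$, Kolmogorov's criterion and induction give
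\begin{equation}\label{growth}
\E\|L_{0,n}\xi\|_{1/3}\le(C\Gamma)^n\|\xi\|_\infty,\qquad\xi\in\cC,\ n\ge1.
\end{equation}
The vectors with growth rate less than $\lambda_1$ lie in a proper closed subspace of $X$. Applying \eqref{growth} to a countable dense set of $\xi$ gives $\lambda_1\le\log(C\Gamma)$.

\emph{Step 2: a lower bound for one integral.} Fix an interval $I=[s,t]$. Let the number $\zeta$ and the function $w$ be $\cF_{j-1+s}$-measurable, with $\|w\|_{1/3}\preceq1\preceq\|w\|_{L^2(I)}$. We claim that
\begin{equation}\label{anti}
1\preceq\Big|\zeta+K^{1/(2H)}\int_Iw\cos(Ky_j)\Big|.
\end{equation}
Dividing by $\max(1,\|w\|_\infty)$, we may assume $|w|\le1$. Fix $\eps>0$ and put
\[
\tau=K^{-1/H-\eps},\qquad g=1_Iw\sin(Ky_j),\qquad\psi_\tau=\tau^{-1}\psi(\cdot/\tau),\qquad\phi=\tau^{H+1/2}\,\psi_\tau*g.
\]
The process $\phi$, translated to start on $\Delta_j$, is smooth and adapted. By \eqref{CM}, $h=(\dot\phi+a\phi)/\sigma$ satisfies $\|\cD h\|_{L^2}\le C$. For $\alpha\in[0,1]$, the noise $dZ+\alpha h\,dt$ turns $y_j$ into $y_j+\alpha\phi$. Let $S(\alpha)$ be the resulting value of the expression inside the modulus in \eqref{anti}. By \eqref{holder},
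\[
\bP(|S(0)|\le K^{-3\eps})^2\le C\int_0^1\bP(|S(\alpha)|\le K^{-3\eps})\,d\alpha.
\]
Differentiation gives
\[
S'(\alpha)=-K^{-\eps(H+1/2)}\big(\langle g,\psi_\tau*g\rangle_{L^2}+O(K\tau^{H+1/2})\big).
\]
The largest oscillation of $Ky_j$ over intervals of length $\tau$ is $\preceq K\tau^H+K^{1+\gamma}\tau\le2K^{-\eps H}$. Use this, the H\"older bound on $w$, and \eqref{osc} for $\int_Iw^2\cos(2Ky_j)$. They show that the bracket equals $\frac12\|w\|^2_{L^2(I)}$, up to an error which is $\preceq$ a negative power of $K$, uniformly in $\alpha$. So with probability tending to one, $S'\le-K^{-2\eps}$ on $[0,1]$. The integral above therefore tends to zero, which proves \eqref{anti}.

\emph{Step 3: induction.} Let $v_j:[0,1]\to\R^k$ have components $\Gamma^{-j}L_{0,j}\xi_i$, where $\xi_i(t)=t^{i-1}$. By \eqref{growth}, $\|v_j\|_{1/3}\preceq1$. We show by induction on $j$ that, for each fixed interval $I$,
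\[
1\preceq\min_{|e|=1}\|e\cdot v_j\|_{L^2(I)}.
\]
This is clear for $j=0$. Assume it for $j$, and fix $t_0<\dots<t_k$ in $I$. For $1\le i\le k$ choose an $\cF_{j-1+t_{i-1}}$-measurable unit vector $e$ orthogonal to $v_{j+1}(t_1),\dots,v_{j+1}(t_{i-1})$. By \eqref{rec}, $e\cdot v_{j+1}(t_i)$ has the form in \eqref{anti} on $[t_{i-1},t_i]$, with $w(s)=\beta\exp(-a(t_i-s))\,e\cdot v_j(s)$.

Hence $1\preceq|\det(v_{j+1}(t_1),\dots,v_{j+1}(t_k))|$. The entries are $\preceq1$, so the same lower bound holds for the least singular value. The H\"older bound on $v_{j+1}$ completes the induction.

It follows that $\Gamma^n\preceq s_k(L_{0,n})$. By \eqref{UI}, the variables $\log^-s_k(L_{0,n})/\log K$ are uniformly integrable. Since $a_n\ge k\,\E\log s_k(L_{0,n})$, the lemma follows.
\end{proof}

\begin{theorem}\label{thm.ikeda}
For every $H\in(0,1)$ and every $k\in\N$, the Lyapunov exponents of \eqref{ikeda} satisfy
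\[
\lim_{K\to\infty}\frac{\lambda_k}{\log K}=\frac1r\Big(1+\gamma-\frac1{2H}\Big)>0.
\]
For all large $K$ the sample measures are exact dimensional with dimension $\DKY$, and $\DKY\to\infty$ as $K\to\infty$.
\end{theorem}
\begin{proof}
Let $0<\eps<1$, and suppose that $\Lambda(k)<(k-\eps)\log\Gamma$ along a sequence $K\to\infty$. Then Lemma~\ref{lem.finite} gives $a_n\le(k-\eps)n\log\Gamma+C\log K$ for all $n$. For a large fixed $n$ this contradicts Lemma~\ref{lem.short}.

So $\Lambda(k)\ge(k-o(1))\log\Gamma$. Together with $\lambda_1\le\log\Gamma+C$, this gives $\lambda_k/\log\Gamma\to1$. In particular $\DKY\ge k$ for large $K$. Theorem~\ref{thm.main}$(ii)$ applies by Lemma~\ref{lem.H3}.
\end{proof}

\begin{remark}
Theorem~\ref{thm.main}$(ii)$ is false without $\mathbf H_3$. Take \eqref{ikeda} with $\lambda_1>0$, and append an uncoupled equation $d\tilde y=-\tilde a\tilde y\,dt+d\tilde Z$ with $0<\tilde a<\Lambda(\DKY-\frac12)$. The sample measures are multiplied by a Dirac mass, so their dimension is unchanged. But the new exponent $-\tilde a$ increases $\DKY$ by at least $\frac12$.
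\end{remark}

\section{Appendix}

\subsection*{Fractional noise}

We use the representation $Z(t)=c_H\int[(t-s)_+^{H-1/2}-(-s)_+^{H-1/2}]\,dW(s)$, in which $Z$ and $W$ determine each other. See \cite{Hairer,Picard} for the facts recalled here. The representation gives
\begin{equation}\label{kernel}
z(t)=\int_{-\infty}^tG(t-s)\,dW(s),\qquad G(s)=c_Hs^{H-1/2}(\sigma+O(s))\quad(s\to0).
\end{equation}
For a $\nu$-H\"older function $h$ with compact support, let $\cD h$ be its left-sided fractional derivative of order $H-\frac12$; for $H<\frac12$ this is a fractional integral. It is normalized so that replacing $dW$ by $dW+\cD h\,dt$ replaces $dZ$ by $dZ+h\,dt$. The value $\cD h(t)$ depends only on $h|_{(-\infty,t]}$. If $h$ is supported in an interval of length $T$, then
\begin{equation}\label{CM}
\|\cD h\|_{L^2}^2=c\int_\R|x|^{2H-1}|\hat h(x)|^2dx\le C_T\|h\|_\nu^2.
\end{equation}

\subsection*{Lyapunov norms}

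\begin{proposition}\label{prop.met}
Let $p\ge0$, and let $\chi_1>\dots>\chi_p>-\infty$ be the first $p$ distinct Lyapunov exponents, with multiplicities $m_l$. Put $k=m_1+\dots+m_p$. Fix $\eta>0$ and a real $\chi_{p+1}>\lambda_{k+1}$, with $\chi_{p+1}<\chi_p$ if $p\ge1$. Almost surely there are splittings $X=Y_j^1\oplus\dots\oplus Y_j^{p+1}$, norms $\tn\cdot_j$, and a stationary sequence $\ell_j\ge1$ with $\log\ell_j=o(|j|)$, such that:
\begin{itemize}
\item $\dim Y^l_j=m_l$ and $L_jY^l_j=Y^l_{j+1}$ for $l\le p$, and $L_jY^{p+1}_j\subset Y^{p+1}_{j+1}$;
\item $\tn\xi_j$ is the maximum of the norms of the components of $\xi$, and $\frac{1}{p+1}\|\xi\|\le\tn\xi_j\le\ell_j\|\xi\|$;
\item for $\xi\in Y_j^l$ we have $\tn{L_j\xi}_{j+1}\le e^{\chi_l+\eta}\tn\xi_j$, and $\tn{L_j\xi}_{j+1}\ge e^{\chi_l-\eta}\tn\xi_j$ if $l\le p$.
\end{itemize}
\end{proposition}
\begin{proof}
The splittings, with tempered projections, are given by \cite[Theorem 2.10]{GTQ}, which does not require injectivity. See \cite{Ruelle} for the link with singular values. On $Y^l_j$ take the usual norm $\sup_ne^{-n\chi_l-\eta|n|}\|L_{j,j+n}\xi\|$. The supremum is over $n\in\Z$ for $l\le p$, using the inverse on $Y^l$, and over $n\ge0$ for $l=p+1$.

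For $l\le p$ the restricted cocycle is bounded and has a finite exponent. So its log-determinant is integrable, and the finite-dimensional theory \cite[Section 4.3]{Arnold} shows that the norm is tempered. For $l=p+1$, the quantity $S_j=\sup_{n\ge0}e^{-n\chi_l}\|L_{j,j+n}|_{Y^l_j}\|$ is finite by the uniform boundedness principle. It satisfies $S_j\le CS_{j+1}$, so it is tempered by Birkhoff's theorem.
\end{proof}

\subsection*{The nondegeneracy condition}

\begin{lemma}\label{lem.H3}
Let $f$ be real analytic and satisfy $\mathbf H_2$. Then $\mathbf H_3$ holds in each of the following cases.

$(i)$ $f$ is periodic in each variable, and $\det D^2f(\cdot)[e,\cdot]\not\equiv0$ for every unit vector $e$. For $d=1$ the latter means that $f$ is not constant.

$(ii)$ $d=1$, and $|f'(x)|,|f''(x)|\ge e^{-c|x|}$ for some $c>0$ and all large $|x|$.
\end{lemma}
\begin{proof}
Write $u=\tau e$ with $|e|=1$. Put $g_0=\int_0^1Df(x+s\tau e)e\,ds$ and $g=|g_0|^2\det\partial_xg_0$. The set in $\mathbf H_3$ is contained in $\{|g|\le C\eps\}$.

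At $\tau=0$ the analytic function $x\mapsto g$ is not identically zero. So at each $(x,e,0)$ some directional derivative of $g$ in $x$, of some order $i\ge0$, is nonzero, and it stays so in a neighborhood. On an interval on which $|g^{(i)}|\ge c$, with $i\ge1$, one has $\Leb\{|g|\le\eps\}\le C_i(\eps/c)^{1/i}$ \cite{CCW}. By Fubini's theorem and compactness, on any compact set the sublevel set has measure at most $C\eps^{1/q}$, for some $q$ and all small $\tau$. This proves $(i)$.

In case $(ii)$, $f'$ and $f''$ have constant signs near $+\infty$ and near $-\infty$. So $|g|\ge e^{-3c(|x|+1)}$ outside a compact set. That region contributes only if $C\eps\ge e^{-3c(R+1)}$, and then $\mathbf H_3$ is trivial for large $q$.
\end{proof}

\end{document}
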